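# Galactic reflex motion from the orbit of the Magellanic Clouds in the Dark Matter, MOdified Newtonian Dynamics and MOdified Gravity scenarios

Claude

*Autonomous unpublished manuscript*

## Abstract

Cold Dark Matter (CDM), MOdified Newtonian Dynamics (MOND) and MOdified Gravity (MOG) give different orbits for the Magellanic Clouds (MCs), but the differences develop over times that cannot be observed directly. We compare the three scenarios through a measured consequence of the orbit, the reflex velocity of the Milky Way (MW) disc relative to its outer stellar halo. To first order in the MCs/MW mass ratio, we solve the AQUAL and QUMOND field equations for the dipole field of the Clouds, for any interpolating function. We then derive an inequality that limits the linear response of the halo without integrating any stellar orbit. In a logarithmic Galactic potential, for isotropic tracers with the observed distance distribution beyond 40 kpc, the reflex speed induced since the last apocentre is at most 19.3 km s⁻¹ in AQUAL, 12.8 km s⁻¹ in QUMOND and 24.0 km s⁻¹ in MOG. Along the measured direction the limits are 17.1, 10.5 and 17.0 km s⁻¹. The measured value is $32\pm4$ km s⁻¹, an amplitude that published CDM simulations reproduce. Within this model, the present passage of purely baryonic Clouds cannot produce the signal.

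## 1 Introduction

The outer parts of galaxies move faster than Newtonian gravity predicts from the visible matter. CDM supplies the missing force through massive haloes. MOND and MOG change the law of gravity instead.

In MOND (Milgrom 1983), the acceleration $g$ around an isolated mass $M$ satisfies $\mu(g/A_0)\,g=g_{\rm N}\equiv GM/r^2$, or equivalently $g=\nu(g_{\rm N}/A_0)\,g_{\rm N}$, with $A_0=1.2\times10^{-10}$ m s⁻². For $g\gg A_0$ gravity is Newtonian. In the deep MOND regime, $g\ll A_0$,

$$g=V^2/r,\qquad V^4=GMA_0. \tag{1}$$

Several bodies require a field equation. The two standard ones are AQUAL (Bekenstein & Milgrom 1984) and QUMOND (Milgrom 2010), which read respectively

$$\nabla\cdot\left[\mu\!\left(\frac{|\nabla\Phi|}{A_0}\right)\nabla\Phi\right]=4\pi G\rho,\qquad
\nabla^2\Phi=\nabla\cdot\left[\nu\!\left(\frac{|\nabla\Phi_{\rm N}|}{A_0}\right)\nabla\Phi_{\rm N}\right]. \tag{2}$$

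In MOG (Moffat & Toth 2009), a mass $m$ at distance $s$ produces the acceleration

$$\frac{Gm}{s^2}\left\{1+\alpha\left[1-\left(1+\frac s\lambda\right)e^{-s/\lambda}\right]\right\},\qquad
\alpha=\frac{19\,m}{(\sqrt m+25000)^2},\qquad \lambda=\frac{\sqrt m}{6250}\ {\rm kpc}, \tag{3}$$

with $m$ in solar masses in the last two expressions.

Iorio (2010) integrated the orbits of the Large and Small Magellanic Clouds (LMC, SMC) over $\pm1$ Gyr in the three scenarios, holding MW fixed. He found differences of tens of kpc, so that the scenarios can be told apart in principle. Wu et al. (2008) studied the LMC orbit in MOND, and Koop & Helmi (2024) included LMC in a MOND analysis of nearby streams. Oehm & Kroupa (2024) argued from dynamical friction that the history of the Clouds conflicts with CDM. Wang et al. (2026) argued against MOND and MOG from the internal dynamics of MW. For a review of tests of MOND, see Lelli et al. (2026).

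The Clouds also pull the Galactic disc relative to the outer halo (Gómez et al. 2015). From stars at $40<r<120$ kpc, Petersen & Peñarrubia (2021, PP21) measured

$$v_{\rm travel}=32\pm4\ {\rm km\ s^{-1}}\quad\text{towards}\quad(l,b)=(56^\circ,-34^\circ). \tag{4}$$

With newer astrometry, Yaaqib, Petersen & Peñarrubia (2024) found $23\pm7$ km s⁻¹ at 40–50 kpc and $40\pm7$ km s⁻¹ further out. In CDM the effect has been modelled by simulations and by linear response theory (Garavito-Camargo et al. 2019; Rozier et al. 2022; Brooks et al. 2026). Its amplitude agrees with an LMC infall mass above $10^{11}\,{\rm M}_\odot$ (PP21). We know of no corresponding prediction or limit in MOND or MOG.

In this paper we derive such limits. Momentum conservation alone does not give them, because the halo stars are accelerated too, both by the Clouds and by the displaced Galaxy. In MOND these two fields do not superpose. We therefore need both the perturbed field and the response of the stars, and we treat both analytically.

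## 2 Motions induced by the Magellanic Clouds in CDM, MOND and MOG

We keep the baryonic masses of Iorio (2010): $M=6.5\times10^{10}\,{\rm M}_\odot$ for MW, $3.2\times10^9\,{\rm M}_\odot$ for LMC and $8.7\times10^8\,{\rm M}_\odot$ for SMC. With $m$ the total mass of the Clouds,

$$q\equiv m/M=0.0626,\qquad V=179.4\ {\rm km\ s^{-1}}.$$

The model rests on four assumptions.

1. MW is spherical and isolated, and the halo stars are collisionless test particles.
2. We work to first order in the mass of the Clouds. They act as one body at their barycentre $D(t)\,\mathbf e(t)$, $|\mathbf e|=1$, which follows a test-particle orbit (Table 1).
3. The unperturbed potential is $\Phi=V^2\ln(r/R)$, with $R=40$ kpc, and MOND is taken in its deep limit. For MOG, and for the CDM halo of Iorio (2010), this potential matches the circular speed to about 7 per cent between 20 and 150 kpc.
4. The stellar sample covers the whole sky, with a radial selection function $w(r)$ that vanishes for $r<R$.

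**Table 1.** Present Galactocentric positions (kpc) and velocities (km s⁻¹) of the Clouds (Kallivayalil et al. 2013) and of their barycentre. The $X$ axis points from the Sun to the Galactic centre, $Y$ along the Galactic rotation and $Z$ to the north pole.

| | Position | Velocity |
|---|---|---|
| LMC | $(-1,-41,-28)$ | $(-57\pm13,\,-226\pm15,\,221\pm19)$ |
| SMC | $(15,-38,-44)$ | $(19\pm18,\,-153\pm21,\,153\pm17)$ |
| Barycentre | $(2.42,-40.36,-31.42)$ | $(-40.8,\,-210.4,\,206.5)$ |

The barycentre has distance $D_0=51.2$ kpc, speed $v_0=297.6$ km s⁻¹, radial velocity $\dot D_0=37.2$ km s⁻¹ and specific angular momentum $L=1.512\times10^4$ kpc km s⁻¹.

### 2.1 The dipole field of the Clouds

Let $\psi$ be the potential perturbation and $a\,\mathbf e$ the acceleration of the Galactic centre. In the frame of the centre, the stars feel $\Psi=\psi+a\,\mathbf e\cdot\mathbf r$. Section 2.2 shows that only its dipole part matters. With $\mathbf n=\mathbf r/r$, we write the dipole parts of $\psi$ and $\Psi$ as

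$$p(r)\,\mathbf n\cdot\mathbf e,\qquad h(r)\,\mathbf n\cdot\mathbf e,\qquad h=p+ar .$$

We set $r_<=\min(r,D)$ and $r_>=\max(r,D)$. For MOND we first solve the problem around a point mass with an arbitrary interpolating function, since $a$ is determined in the Newtonian centre. Perturbations of spherical MOND fields have been studied before by Milgrom (1986, 2012) and Ko (2016).

**AQUAL.** In the linearised equation (2), tangential gradients are multiplied by $\mu=g_{\rm N}/g$ and radial gradients by $\mu_\parallel=g_{\rm N}'/g'$. The dipole therefore obeys $(r^2\mu_\parallel p')'-2\mu p=3Gm\,\delta(r-D)$, that is,

$$\left(\frac{p'}{rg'}\right)'+\frac{p}{r^2g}=-\frac32\,q\,\delta(r-D). \tag{5}$$

One homogeneous solution is $g(r)$, which describes a translation of MW. Reduction of order gives the other,

$$u(r)=r-g(r)\int_0^r\frac{ds}{g(s)},\qquad ug'-u'g=rg' .$$

The solution $g$ is excluded for $r<D$ because MW is at the origin. The solution $u$ is excluded for $r>D$ because the field vanishes at infinity. The jump condition at $D$ then gives

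$$p=-\tfrac32\,q\,u(r_<)\,g(r_>). \tag{6}$$

**QUMOND.** The Newtonian dipole is $H=-Gm\,r_</r_>^2$. With $\nu=g/g_{\rm N}$ and $\nu_\parallel=g'/g_{\rm N}'$, the linearised equation is

$$(r^2p')'-2p=(r^2\nu_\parallel H')'-2\nu H. \tag{7}$$

Its solution with the same boundary conditions is

$$p=-q\left[r_<\,g(r_>)-\frac{W(r_<)}{r_>^2}\right],\qquad
W(r)=\frac{r^3g}{2}-\frac{3}{2r^2}\int_0^r s^4g\,ds. \tag{8}$$

For $r<D$ this follows from $(r^2W')'-2W=\frac12(r^5g')'+2r^3g$. For $r>D$ both sides of eq. (7) equal $-qD[(r^2g')'-2g]$. At $r=D$, $p$ is continuous and $p'-\nu_\parallel H'$ equals $-2qW/D^3$ on both sides.

In the Newtonian centre, $u\simeq2r/3$ and $W=o(r)$. Both theories thus give $p\simeq-q\,g(D)\,r$ there, so

$$a=q\,g(D), \tag{9}$$

in agreement with momentum conservation. For $g=g_{\rm N}$, eqs (6) and (8) both reduce to $H$.

In the deep MOND limit, $u=r/2$, $W=V^2r^2/8$ and $a=qV^2/D$. With $\xi=D/r$,

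$$\frac{h_{\rm AQUAL}}{ar}=\begin{cases}\frac14,& r<D,\\[2pt] 1-\frac34\xi^2,& r>D,\end{cases}
\qquad
\frac{h_{\rm QUMOND}}{ar}=\begin{cases}\frac{r}{8D},& r<D,\\[2pt] 1-\xi^2+\frac18\xi^3,& r>D.\end{cases} \tag{10}$$

**MOG and rigid CDM.** As in Iorio (2010), we superpose the fields (3) of the separate bodies. Each is the Newtonian field of a point mass $m_i$ surrounded by the density $\alpha_im_ie^{-s/\lambda_i}/(4\pi\lambda_i^2s)$. For LMC $(\alpha,\lambda)=(9.14,\,9.05\ {\rm kpc})$, and for SMC $(5.57,\,4.72\ {\rm kpc})$. The total equivalent mass is

$$m_*=\sum_i(1+\alpha_i)\,m_i=3.82\times10^{10}\,{\rm M}_\odot .$$

Adding the Newtonian dipoles of all mass elements gives

$$h(r)=\int_{D'<r}\left(r-\frac{D'^3}{r^2}\right)d\eta(D'), \tag{11}$$

where $d\eta$ is the acceleration along $\mathbf e$ of the Galactic centre due to the equivalent mass in the shell of radius $D'$. On each shell the density decreases with the angle from $\mathbf e$, so $d\eta\ge0$. Hence $P(r)\equiv\int_{D'<r}d\eta$ satisfies $0\le P\le Gm_*/D^2$.

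By eq. (11), $P=(h'+2h/r)/3$, which is the mean of $\mathbf e\cdot\nabla\Psi$ over the sphere of radius $r$. For $r<D$, the mean-value theorems for the Laplace and Yukawa equations give, with $z_i=D/\lambda_i$,

$$P(r)=\sum_i\frac{\alpha_iGm_i}{D^2}(1+z_i)e^{-z_i}\left[\frac{\sinh(r/\lambda_i)}{r/\lambda_i}-1\right].$$

The bracket is a power series with positive coefficients that starts at $r^2$. It is therefore at most $(r/D)^2e^{z_i}/(2z_i)$. For $D\ge50$ kpc we have $z_i\ge5.52$ and $\alpha_i/(1+\alpha_i)\le0.902$, so

$$P(r)\le0.533\,\frac{Gm_*}{D^2}\,\frac{r^2}{D^2}\qquad(r<D). \tag{12}$$

A Newtonian point mass in a rigid Galactic halo is the case $\alpha_i=0$.

### 2.2 The response of the stellar halo

We take the unperturbed distribution function to be any smooth function $F(Q)$ of the conserved quantity (Osipkov 1979; Merritt 1985)

$$Q=\Phi+\tfrac12\left(v_r^2+v_\perp^2/y\right),\qquad y=\left(1+r^2/r_a^2\right)^{-1}.$$

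Isotropic haloes have $r_a=\infty$. Let $z=(\mathbf r,\mathbf v)$ be the present state of a star and $z_t$ its state at time $t$ on the unperturbed orbit. Let $t=-T$ be the last apocentre of the Clouds. The linearised Vlasov equation integrates to

$$\delta f(z,0)=\delta f(z_{-T},-T)+F'(Q)\int_{-T}^0\left(\nabla\Psi\cdot\frac{\partial Q}{\partial\mathbf v}\right)(z_t,t)\,dt. \tag{13}$$

The mean velocity of the sample, which is minus the travel velocity of the disc, is $N^{-1}\int w\,\mathbf v\,\delta f\,d^6z$, where $N=\int wF\,d^6z$. The first term of eq. (13) is whatever disequilibrium the halo already had at $t=-T$. We call the contribution of the second term the *induced* velocity $\bar{\mathbf v}$. This is the quantity we bound.

The map from $\Psi(\cdot,t)$ to $\bar{\mathbf v}$ is linear and commutes with rotations. Its value is a vector, so it annihilates every spherical harmonic except the dipole. For the dipole,

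$$\nabla\Psi\cdot\frac{\partial Q}{\partial\mathbf v}=\mathbf e\cdot\mathbf B,\qquad
\mathbf B=h'\,v_r\,\mathbf n+\frac{h}{ry}\,\mathbf v_\perp .$$

The tensor $\int wF'v_iB_j(z_t,t)\,d^6z$ is invariant under rotations, hence proportional to $\delta_{ij}$. Therefore

$$\bar{\mathbf v}=\int_{-T}^0K(t)\,\mathbf e(t)\,dt,\qquad
K(t)=\frac1{3N}\int wF'\,\mathbf v\cdot\mathbf B(z_t,t)\,d^6z. \tag{14}$$

Every star in the sample has $r\ge R$ today, hence $Q\ge0$ at all times. We apply the Cauchy–Schwarz inequality with the conserved weight $e^{-5Q/V^2}$, where the coefficient 5 is a convenient choice:

$$K^2\le\frac1{9N^2}\int w^2F'^2e^{5Q/V^2}v^2\,d^6z\ \int_{Q\ge0}e^{-5Q/V^2}\,|\mathbf B(z_t,t)|^2\,d^6z. \tag{15}$$

The flow $z\mapsto z_t$ preserves both $Q$ and phase-space volume. We may thus replace $z_t$ by $z$ in the last integral, which removes the stellar orbits from the problem.

To evaluate that integral, put $v_r=\tilde v_r$ and $\mathbf v_\perp=\sqrt y\,\tilde{\mathbf v}_\perp$. Then $Q=\Phi+\tilde v^2/2$ and $d^3v=y\,d^3\tilde v$. The average of $y|\mathbf B|^2$ over the directions of $\tilde{\mathbf v}$ is $\tilde v^2(yh'^2+2h^2/r^2)/3$. Since $y\le1$, this is at most $\tilde v^2b^2$, where

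$$b^2=\tfrac13h'^2+\tfrac23(h/r)^2 .$$

Integrating over $\tilde v^2\ge-2\Phi$, the last integral of eq. (15) is at most $2\pi cR^5\int b^2d\chi$. Here $c=3(2\pi)^{3/2}(V^2/5)^{5/2}$ and

$$d\chi=\frac{2\,dr}{r^3}\times\begin{cases}1,& r\ge R,\\ \Gamma\!\left(\tfrac52,\,5\ln\tfrac Rr\right)\big/\Gamma\!\left(\tfrac52\right),& r<R,\end{cases}$$

with $\Gamma(\cdot,\cdot)$ the upper incomplete gamma function. We have proved that, at every time,

$$|K(t)|\le\ell\,S\big(D(t)\big), \tag{16}$$

where

$$S^2=\int b^2\,d\chi,\qquad
\ell^2=\frac{2\pi cR^5}{9N^2}\int w^2F'^2e^{5Q/V^2}v^2\,d^6z. \tag{17}$$

The theory of gravity enters only through $S$, and the stellar sample only through the length $\ell$.

We fix $\ell$ from the data. The sample of PP21, as updated by Yaaqib et al. (2024), has 446 stars at 40–50 kpc and 340 beyond 50 kpc, the latter with median distance 58.8 kpc. We represent it by $dN\propto r^{-5}dr$ for $r>R$. This puts 41 per cent of the stars beyond 50 kpc, against 43 per cent observed, with median 59.5 kpc.

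For the velocities we take $F\propto e^{-\gamma Q/V^2}$ with $\gamma>5/2$, so that $\sigma_r=V/\sqrt\gamma$. The Gaussian integrals in eq. (17) give

$$\ell^2=\frac16\left(\frac{\gamma^2}{10\gamma-25}\right)^{5/2}
\frac{\int w^2y(1+2y)\,r^{7-2\gamma}dr}{\left(\int wy\,r^{2-\gamma}dr\right)^2}.$$

The star counts require $wy\,r^{2-\gamma}\propto r^{-5}$, whence

$$\ell^2=\frac43R^2\left(\frac{\gamma^2}{10\gamma-25}\right)^{5/2}\left(1+\frac{R^2}{2r_a^2}\right). \tag{18}$$

PP21 found dispersions of 93 km s⁻¹ along the line of sight, and 81 and 76 km s⁻¹ across it. Our reference halo is isotropic with $\gamma=4$, so $\sigma=90$ km s⁻¹ and

$$\ell=50.1\ {\rm kpc}.$$

### 2.3 The strength of the perturbation

Direct integration, exchanging the order of integration for $r<R$, gives for $D\ge R$

$$\int d\chi=\frac{(5/3)^{5/2}}{R^2},\qquad
\int_{r<D}r^2d\chi=1+2\ln\frac DR,\qquad
\int_{r>D}\xi^n\,d\chi=\frac{2}{(n+2)D^2}.$$

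Section 2.4 shows that $50<D<185$ kpc along the orbit.

In AQUAL, eq. (10) gives $b^2/a^2=\frac1{16}$ for $r<D$ and $1-\frac12\xi^2+\frac9{16}\xi^4$ for $r>D$. Thus

$$S^2_{\rm AQUAL}=\frac{q^2V^4}{D^4}\left[\frac78+\frac{(5/3)^{5/2}}{16}\,\frac{D^2}{R^2}\right]. \tag{19}$$

In QUMOND, $b^2/a^2=r^2/(32D^2)$ for $r<D$ and $1-\frac23\xi^2+\xi^4-\frac13\xi^5+\frac1{32}\xi^6$ for $r>D$. Thus

$$S^2_{\rm QUMOND}=\frac{q^2V^4}{D^4}\left[\frac{19}{21}+\frac1{128}+\frac{1+2\ln(D/R)}{32}\right]\le1.04\,\frac{q^2V^4}{D^4}. \tag{20}$$

In MOG, eq. (11) gives $b^2=P^2+2\left[\int_{D'<r}(D'/r)^3d\eta\right]^2$. We use $d\chi\le2\,dr/r^3$ and write $D_<$ and $D_>$ for the smaller and larger of two shell radii. Then

$$S^2\le\iint\frac{d\eta\,d\eta'}{D_>^2}\left(1+\frac{D_<^3}{2D_>^3}\right)\le\frac32\int_0^\infty P^2\,\frac{2\,dr}{r^3}.$$

With eq. (12) for $r<D$ and $P\le Gm_*/D^2$ for $r>D$,

$$S^2_{\rm MOG}\le\frac32\left(1+0.533^2\right)\frac{G^2m_*^2}{D^6}\le1.93\,\frac{G^2m_*^2}{D^6}. \tag{21}$$

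For a Newtonian point mass $m_*$, the coefficient 1.93 becomes 1.5.

### 2.4 The orbit of the Clouds

Energy conservation gives $\dot D^2=v_0^2-2V^2\ln(D/D_0)-L^2/D^2$. This is negative at 50 and at 185 kpc, so the orbit lies between these radii.

We use one published result. In the logarithmic potential, the angle $\Theta$ between successive apsides increases with angular momentum at fixed energy (Castelli 2014). It is therefore at most its near-circular value, $\pi/\sqrt2$.

This also bounds the time $T_{1/2}$ between apsides. The action $I=\int|\dot D|\,dD$ between apsides satisfies $\partial I/\partial L=-\Theta$. It vanishes at $L=Vr_c$, where $r_c=D_0\exp[(v_0^2-V^2)/2V^2]=123.0$ kpc is the radius of the circular orbit with the same energy. Integrating $d(D\dot D)/dt=v^2-V^2$ between apsides gives

$$V^2T_{1/2}=I+L\Theta\le\frac{\pi}{\sqrt2}\,Vr_c .$$

The Clouds are just past pericentre. The angle $\beta$ between their velocity and the tangential direction is now 0.1254 rad. It grows with orbital phase at the rate $1-V^2/v^2$, and $v\ge v_0$ since pericentre. The phase since pericentre is thus at most $\beta/(1-V^2/v_0^2)=0.197$, and the time at most $0.197D_0^2/L$.

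Let $\varphi$ be the orbital phase counted backwards from today, with $\varphi=\Delta$ at apocentre. Adding the two arcs,

$$\Delta\le2.42,\qquad T\le1.56\ \frac{\rm kpc}{\rm km\ s^{-1}}\simeq1.53\ {\rm Gyr},\qquad
\int_0^\Delta D^2d\varphi=LT\le2.359\times10^4\ {\rm kpc}^2. \tag{22}$$

For MOG we also need $x=L/(VD)$, which lies in $[0.455,\,1.686]$. It obeys Binet's equation,

$$\frac{d^2x}{d\varphi^2}+x=\frac1x,\qquad \frac{dx}{d\varphi}(0)=\frac{\dot D_0}{V}=0.207,\qquad \frac{dx}{d\varphi}(\Delta)=0. \tag{23}$$

On that interval $x^2\le1.83+0.93\,(x-1/x)$, because the left side is convex, the right side is concave, and the inequality holds at both ends. Integrating with eq. (23),

$$\int_0^\Delta x^2d\varphi\le1.83\,\Delta+0.93\,\dot D_0/V\le4.63. \tag{24}$$

### 2.5 The reflex velocity

For a unit vector $\mathbf k$, put $\omega(\varphi)=\mathbf k\cdot\mathbf e$. Since $|dt|=D^2d\varphi/L$, eqs (14) and (16) give

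$$|\mathbf k\cdot\bar{\mathbf v}|\le\frac\ell L\int_0^\Delta|\omega|\,S\,D^2\,d\varphi .$$

We insert eqs (19)–(21), using the Cauchy–Schwarz inequality once more for AQUAL. This yields our main result:

$$|\mathbf k\cdot\bar{\mathbf v}|_{\rm AQUAL}\le\frac{qV^2\ell}{L}\left(\int_0^\Delta\omega^2d\varphi\right)^{1/2}\left(\frac{7\Delta}{8}+\frac{(5/3)^{5/2}}{16}\,\frac{LT}{R^2}\right)^{1/2}, \tag{25}$$

$$|\mathbf k\cdot\bar{\mathbf v}|_{\rm QUMOND}\le\sqrt{1.04}\;\frac{qV^2\ell}{L}\int_0^\Delta|\omega|\,d\varphi, \tag{26}$$

$$|\mathbf k\cdot\bar{\mathbf v}|_{\rm MOG}\le\sqrt{1.93}\;\frac{Gm_*V\ell}{L^2}\int_0^\Delta|\omega|\,x\,d\varphi. \tag{27}$$

Here $qV^2\ell/L=6.676$ km s⁻¹. The last bracket in eq. (25) is at most 5.423, and the factor before the integral in eq. (27) is 8.96 km s⁻¹.

**Any direction.** The function $\omega$ is a sinusoid of amplitude at most 1, and $\Delta<\pi$. Hence

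$$\int|\omega|\,d\varphi\le2\sin\frac\Delta2\le1.872,\qquad
\int\omega^2d\varphi\le\frac{\Delta+\sin\Delta}2\le1.541 .$$

With eq. (24), the Cauchy–Schwarz inequality gives $\int|\omega|x\,d\varphi\le2.672$.

**The measured direction.** Eq. (4) corresponds to $\mathbf k=(0.464,\,0.687,\,-0.559)$. Table 1 then gives $\omega=0.939\sin(\varphi-0.189)$. Put $\zeta=-\cos(\Delta-0.189)\le0.6133$. Then

$$\int|\omega|\,d\varphi=0.939\,(1.018+\zeta)\le1.533,\qquad \int\omega^2d\varphi\le1.20 .$$

For MOG, $(x-0.455)(1.686-x)\ge0$ implies $x\le2.141-0.767/x$. Multiplying eq. (23) by $\omega$ and integrating by parts gives

$$\int\frac{|\omega|}{x}\,d\varphi\ge\int\frac\omega x\,d\varphi=\left[\omega\frac{dx}{d\varphi}-x\frac{d\omega}{d\varphi}\right]_0^\Delta=1.555+0.939\,\zeta\,x(\Delta).$$

Therefore

$$\int|\omega|x\,d\varphi\le2.141\times0.939\,(1.018+\zeta)-0.767\left[1.555+0.939\,\zeta\,x(\Delta)\right]\le1.89 .$$

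The last step uses the fact that the middle expression increases with $\zeta$, together with $x(\Delta)\ge0.455$.

**Table 2.** Upper limits (km s⁻¹) on the induced reflex velocity for the reference halo. The last column is the gap between eq. (4) and the directional limit, in units of the quoted measurement error. It does not include the model uncertainties of Section 2.6.

| Scenario | Any direction | Measured direction | Gap |
|---|---|---|---|
| MOND (AQUAL) | 19.3 | 17.1 | 3.7 |
| MOND (QUMOND) | 12.8 | 10.5 | 5.4 |
| MOG | 24.0 | 17.0 | 3.7 |
| Rigid CDM halo, point mass $2.3\times10^{10}\,{\rm M}_\odot$ | 12.8 | 9.0 | 5.7 |

The last row uses the CDM mass of the Clouds adopted by Iorio (2010), on the same orbit as the other rows. That mass is also too small. The limit is proportional to the mass and reaches 32 km s⁻¹ along the measured direction at $8\times10^{10}\,{\rm M}_\odot$, consistent with the larger masses that CDM simulations require. CDM can supply such a mass, whereas in MOND and MOG the force is fixed by the baryons.

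The limits are not estimates of the true signal. For example, at $t=0$ eq. (14) can be evaluated exactly: $-K$ is the sample mean of $(h'+2h/r)/3$. In AQUAL this is $0.47a$, while eq. (16) allows $1.09a$.

### 2.6 The uncertainties

Three effects can be assessed from the formulae above.

*Stellar anisotropy.* The three dispersions of PP21 are approximately matched at the median distance by $\gamma=3.72$ and $r_a=75$ kpc. Eq. (18) then gives $\ell=57.8$ kpc. The directional limits become 19.7, 12.1 and 19.6 km s⁻¹ for AQUAL, QUMOND and MOG. All remain more than three measurement errors below eq. (4).

*Velocity of the Clouds.* The tangential speed of the barycentre is $295\pm20$ km s⁻¹. Repeating Section 2.4 at 255 and 335 km s⁻¹ leaves the any-direction limit near 20 km s⁻¹ in AQUAL and gives 15 and 11 km s⁻¹ in QUMOND. The MOG limit is more sensitive and rises to about 29 km s⁻¹ at the lower speed.

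*Baryonic mass.* The MOND limits are proportional to $m$. To reach eq. (4), $m$ must grow by a factor of at least 1.8 in AQUAL and 3.0 in QUMOND. The gas outside the Clouds amounts to about $2\times10^9\,{\rm M}_\odot$ (Fox et al. 2014). Placing all of it at the barycentre would raise the directional limits to about 26 and 16 km s⁻¹. The AQUAL limit would then be inconclusive, but the QUMOND conflict would remain.

The following effects lie outside the model, and we have not bounded them.

*Higher orders in $q$.* The exact deep MOND two-body force is $\frac23\sqrt{GA_0}\,[(M+m)^{3/2}-M^{3/2}-m^{3/2}]/D$ (Milgrom 2014). It gives 0.85 times the acceleration (9), which suggests that our treatment overstates the perturbation.

*The background field.* The function $\mu(X)=X/(1+X)$ raises $g$ above eq. (1) by 9 per cent at 50 kpc. An external field of $0.01A_0$ is 6 per cent of $g$ at pericentre and about 20 per cent at apocentre.

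*Earlier disequilibrium.* The first term of eq. (13) includes any remnant of the previous pericentre, about 3 Gyr ago. Phase mixing should reduce it. In CDM simulations an earlier passage leaves the present reflex motion almost unchanged (Vasiliev 2024), but that passage is older and more distant than ours.

*The measurement.* The sample of PP21 does not cover the whole sky. They found no significant bias from this in mock catalogues, which were built with CDM. The direction differs between surveys (Byström et al. 2025), and an amplitude of about 23.5 km s⁻¹ has been derived from another recent fit (arXiv:2612.07969). Each sample has its own $\ell$, to be obtained from eq. (17).

## 3 Summary and conclusions

We have turned the comparison of Magellanic orbits in CDM, MOND and MOG into a test that uses existing data. Eqs (6) and (8) give the first-order dipole field of a satellite in AQUAL and QUMOND for any interpolating function. Eq. (16) limits the linear response of the stellar halo while allowing fully for the orbital motion of its stars. Eqs (25)–(27) combine these into closed-form limits on the reflex velocity.

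For the reference model, everything the Clouds have done since their last apocentre accounts for at most about half of the measured velocity (4) along its direction in AQUAL and MOG, and a third in QUMOND. CDM with a massive LMC halo reproduces the amplitude.

The conflict is firmest for QUMOND, where it survives each of the parameter changes considered in Section 2.6. It is not an unconditional exclusion of any of the three laws, and it does not address modified-inertia versions of MOND. If eq. (4) is confirmed, these laws need substantially more baryonic mass in the Clouds, a large contribution from effects outside our model, or a halo dipole of at least 15–21 km s⁻¹ that the present passage did not cause.
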